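\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\pf}{\medskip\noindent\textit{Proof:} }
\newcommand{\rmk}{\medskip\noindent\textit{Remark:} }
\newcommand{\done}{$\lozenge$\medskip}

\title{Nearly-K\"{a}hler Manifolds of Positive Curvature: Optimal Pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal curvature pinching constants for strict nearly-K\"{a}hler $6$-manifolds. A complete example whose sectional curvature is pointwise $1/16$-pinched, or whose holomorphic sectional curvature is pointwise $1/10$-pinched, is the round $\Sph^6$ or the homogeneous $\CP^3$. The latter attains both constants.

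It follows that Gray's conjecture on positively curved nearly-K\"{a}hler manifolds holds in every dimension under strict $1/16$-pinching, and that this constant cannot be lowered.

We also characterize $\Sph^6$ and $\Sph^3\times\Sph^3$ among the non-negatively curved examples by an upper bound on holomorphic sectional curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

An almost-Hermitian manifold $(M,g,J)$ is \textit{nearly-K\"{a}hler} if $(\nabla_XJ)X=0$ for all $X$. It is \textit{strict} if, in addition, $\nabla_XJ\neq0$ whenever $X\neq0$. Strict examples of dimension six are Einstein with positive scalar curvature. By Nagy's structure theorem \cite{Nagy}, they are, along with homogeneous spaces and twistor spaces, the factors from which all complete strict examples are built.

Four simply-connected six-dimensional examples are homogeneous \cite{Butruille}: the round $\Sph^6$, the space $\Sph^3\times\Sph^3$, the twistor space $\CP^3$, and the flag manifold $\mathbb{F}$ of $\mathbb{C}^3$. Inhomogeneous ones were found by Foscolo and Haskins \cite{FH}, and infinitely many more have recently been constructed \cite{Gluing}. One would therefore like to know which curvature conditions force homogeneity. The model is the following result from K\"{a}hler geometry.

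\head{Theorem (Gray \cite{Gray77})} A compact K\"{a}hler manifold with constant scalar curvature and non-negative sectional curvature is locally symmetric. If the sectional curvature is positive, then it is a complex projective space with a Fubini-Study metric.\medskip

Gray conjectured that a compact nearly-K\"{a}hler manifold with constant scalar curvature and positive sectional curvature is a Fubini-Study $\CP^n$ or a round $\Sph^6$ (see \cite{SS}, \cite{GM}). Sekigawa and Sato \cite{SS} showed that this fails: the nearly-K\"{a}hler $\CP^3$ is a counterexample. A revised conjecture adds to the list the standard homogeneous metrics on
$$\CP^{2k-1}=\mathrm{Sp}(k)/(\mathrm{Sp}(k-1)\times\mathrm{U}(1)),\qquad k\geq2.$$
Gonz\'{a}lez-D\'{a}vila and Mart\'{i}n Cabrera \cite{GM} proved the revised conjecture for homogeneous manifolds.

Without homogeneity, rigidity has been obtained under quantitative assumptions. Pinched nearly-K\"{a}hler manifolds were studied by Gray \cite{Gray70}, \cite{Gray76} and by Sekigawa and Sato \cite{SS}. Brendle's theorem on Einstein metrics \cite{Brendle} covers pointwise $1/4$-pinching in dimension six. More recently, Moroianu, Semmelmann and Weingart \cite{MSW} extended Gray's theorem to nearly-K\"{a}hler manifolds whose \textit{canonical Hermitian connection} has non-negative curvature.

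To our knowledge, the exact amount of pinching under which Gray's conclusion holds has remained unknown. This paper determines it.

\subsection{Methods and Main Results}

Let $K$ denote the sectional curvature of $g$, and let $H(x)=K(x,Jx)$ be the holomorphic sectional curvature. We call $M$ \textit{pointwise $\delta$-pinched} if $\min K\geq\delta\max K$ in each tangent space, and \textit{pointwise holomorphically $\delta$-pinched} if $\min H\geq\delta\max H$ in each tangent space.

\head{Theorem 1.1} Let $M$ be a complete strict nearly-K\"{a}hler $6$-manifold. Suppose that one of the following holds:

(a) $M$ is pointwise $\frac1{16}$-pinched.

(b) $M$ is pointwise holomorphically $\frac1{10}$-pinched.

\noindent Then, up to scale, $M$ is isometric to the round $\Sph^6$ or the homogeneous nearly-K\"{a}hler $\CP^3$.\medskip

At scalar curvature $30$, the sectional curvatures of $\CP^3$ fill the interval $[\frac14,4]$, and its holomorphic sectional curvatures fill $[\frac25,4]$. So $\frac1{16}$ and $\frac1{10}$ are the exact thresholds above which $M$ must be round. Part (b) also shows that the one-sided bound $H\geq\frac25$ is enough for the conclusion of the theorem.

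Combining Theorem 1.1 with known structure theory gives the answer in all dimensions.

\head{Theorem 1.2} Let $M$ be a compact nearly-K\"{a}hler manifold with constant scalar curvature and positive, pointwise $\frac1{16}$-pinched sectional curvature.

(a) Up to scale, $M$ is isometric to a Fubini-Study $\CP^n$, the round $\Sph^6$, or a standard $\CP^{2k-1}$ with $k\geq2$.

(b) If the pinching inequality is strict at some point, then only the first two cases occur.\medskip

The method also applies when some curvatures vanish.

\head{Theorem 1.3} Let $M$ be a complete strict nearly-K\"{a}hler $6$-manifold of scalar curvature $30$. Suppose that one of the following holds:

(a) $0\leq H\leq3$.

(b) $K\geq0$ and $H\leq\frac{11}3$.

\noindent Then the universal cover of $M$ is the round $\Sph^6$ or the homogeneous $\Sph^3\times\Sph^3$.\medskip

We adapt frames to a direction of largest holomorphic sectional curvature and compute the Laplacian of the curvature in that direction. For K\"{a}hler-Einstein metrics, this idea is due to Berger \cite{Berger65} (see also \cite{GK}), and the sign of the Laplacian comes from non-negativity of the bisectional curvature.

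In our setting, the analogue of bisectional curvature can be negative under each of the hypotheses above. However, the loss is measured by a single scalar $\varepsilon$. We bound $\varepsilon$ sharply by averaging $H$ over tori in the tangent space. This makes the pointwise maximum of $H$ subharmonic, and hence constant. We then analyze each possible value of the constant, and either exclude it or reduce to the criterion of \cite{MSW}.

We do not settle the revised conjecture in dimension six without a pinching assumption. Our results show that a counterexample, scaled to scalar curvature $30$, would have $H>\frac{11}3$ somewhere and $H<\frac25$ somewhere.

\subsection{Organization}

In \S2, we encode the curvature of a nearly-K\"{a}hler $6$-manifold in an algebraic K\"{a}hler curvature tensor and compute its Laplacian. In \S3, we recall the homogeneity criterion and describe the curvature of the four homogeneous examples. These two sections contain known material, with proofs included to fix the constants.

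Section 4 introduces the adapted frames and contains the main estimate (Lemma 4.2). In \S5, we prove Theorem 1.1 (as Theorem 5.2) and Theorem 1.2 (as Theorem 5.4). Theorem 1.3 is proved in \S6 (as Theorem 6.3).

\head{Notation}
\begin{itemize}
\item Manifolds are connected. Except in \S5.3, $M$ is a complete strict nearly-K\"{a}hler $6$-manifold of scalar curvature $30$. Thus $\mathrm{Ric}=5g$, and $M$ is compact.
\item Tensors, including $g=\langle\cdot,\cdot\rangle$, are extended complex-multilinearly. A \textit{unitary frame} is a basis $(e_1,e_2,e_3)$ of $T^{1,0}_pM$ with $\langle e_i,\bar e_j\rangle=\delta_{ij}$. We identify the unit spheres of $T_pM$ and $T^{1,0}_pM$ by $x\mapsto(x-iJx)/\sqrt2$.
\item The plane spanned by orthonormal vectors $x,y$ is \textit{totally real} if $\langle Jx,y\rangle=0$.
\end{itemize}

\section{The Curvature of a Nearly-K\"{a}hler $6$-Manifold}

\subsection{The Canonical Connection}

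The canonical Hermitian connection is $\nb_XY=\nabla_XY+\frac12(\nabla_XJ)JY$, and its torsion is $T(X,Y)=(\nabla_XJ)JY$. We set $\Rb(X,Y)=[\nb_X,\nb_Y]-\nb_{[X,Y]}$ and $\Rb(X,Y,Z,W)=\langle\Rb(X,Y)Z,W\rangle$. We need the following standard facts \cite{Gray76}, \cite{Nagy}, \cite{Butruille}.

\begin{itemize}
\item $\langle T(X,Y),Z\rangle$ is a $\nb$-parallel $3$-form of type $(3,0)+(0,3)$. Hence $\nb$ has the same geodesics as $\nabla$, and its holonomy lies in $\mathrm{SU}(3)$.
\item $\Rb$ is symmetric under the exchange of its two pairs of arguments. It is therefore a section of $\mathrm{Sym}^2(\mathfrak{su}(3))$.
\item If $x,y$ are orthonormal, then $|T(x,y)|^2=1-\langle Jx,y\rangle^2$ and $K(x,y)=\Rb(x,y,y,x)+\frac14|T(x,y)|^2$.
\end{itemize}

In a unitary frame, it follows that $T(e_i,\bar e_j)=0$, and that $T(e_i,e_j)=\tau\bar e_k$ for cyclic $(i,j,k)$, where $|\tau|^2=2$. The Bianchi identities are
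\begin{align*}
\mathfrak{S}\,\Rb(X,Y)Z&=\mathfrak{S}\,T(T(X,Y),Z),\\
\mathfrak{S}\,(\nb_X\Rb)(Y,Z)&=-\mathfrak{S}\,\Rb(T(X,Y),Z),
\end{align*}
where $\mathfrak{S}$ denotes the cyclic sum.

\subsection{The Tensor $S$}

Let $\Omega=\langle J\cdot,\cdot\rangle$, and define $S=\Rb-2\,\Omega\otimes\Omega$. In a unitary frame,
$$S_{i\bar jk\bar l}=\Rb_{i\bar jk\bar l}+2\delta_{ij}\delta_{kl}.$$
The next lemma is a form of the usual curvature decomposition (compare \cite{Bryant}, \cite{MSW}).

\head{Lemma 2.1}

(a) $S$ is an algebraic K\"{a}hler curvature tensor with $\sum_kS_{i\bar jk\bar k}=6\delta_{ij}$.

(b) $\nb_aS_{i\bar jk\bar l}=\nb_iS_{a\bar jk\bar l}$ and $\sum_a\nb_{\bar a}S_{a\bar jk\bar l}=0$.

(c) For orthonormal $x,y$, we have
\begin{equation*}
K(x,y)=S(x,y,y,x)+\tfrac14-\tfrac94\langle Jx,y\rangle^2.\tag{2.1}
\end{equation*}

\pf (a) The first Bianchi identity, applied to $(e_i,\bar e_j,e_k)$, reads
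$$\Rb_{i\bar jk\bar l}-\Rb_{k\bar ji\bar l}=\langle T(T(e_k,e_i),\bar e_j),\bar e_l\rangle=2(\delta_{kj}\delta_{il}-\delta_{ij}\delta_{kl}).$$
So $S_{i\bar jk\bar l}$ is symmetric in $i$ and $k$. The other symmetries are inherited from $\Rb$, and the trace formula follows from $\sum_k\Rb_{i\bar jk\bar k}=0$.

(b) Apply the second Bianchi identity to $(e_a,e_i,\bar e_j)$. The only possible torsion term is $\Rb(T(e_a,e_i),\bar e_j)$, which vanishes because both arguments have type $(0,1)$. This gives the first equation. Its conjugate gives $\sum_a\nb_{\bar a}S_{a\bar jk\bar l}=\sum_a\nb_{\bar j}S_{a\bar ak\bar l}$, which is zero by (a).

(c) We have $S(x,y,y,x)=\Rb(x,y,y,x)+2\langle Jx,y\rangle^2$. Now use the formulas of \S2.1. \done

For $v\in T^{1,0}M$, put $h(v)=S(v,\bar v,v,\bar v)$. This quartic determines $S$, and (2.1) shows that
$$h=H+2\quad\text{on unit vectors.}$$
The mean of $h$ over the unit sphere of $\mathrm{span}(e_1,\dots,e_n)$ is
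\begin{equation*}
\frac{2}{n(n+1)}\sum_{i,j=1}^nS_{i\bar ij\bar j}.\tag{2.2}
\end{equation*}
In particular, the mean of $h$ over the whole unit sphere is $3$.

\subsection{The Laplacian of $S$}

Write $\Delta=\sum_a(\nb^2_{e_a,\bar e_a}+\nb^2_{\bar e_a,e_a})$. On functions, this is the Laplace-Beltrami operator $\mathrm{div}\,\mathrm{grad}$. A dot will denote the action of an endomorphism on tensors as a derivation.

\head{Lemma 2.2} For $v\in T^{1,0}M$,
\begin{equation*}
\tfrac12(\Delta S)(v,\bar v,v,\bar v)=-\sum_a\big(\Rb(v,\bar e_a)\cdot S\big)(e_a,\bar v,v,\bar v).\tag{2.3}
\end{equation*}
In a unitary frame, this becomes
\begin{equation*}
\tfrac12(\Delta S)_{1\bar11\bar1}=6S_{1\bar11\bar1}+\sum_{a,b=1}^3|S_{1\bar a1\bar b}|^2-2\sum_{a,b=1}^3|S_{1\bar1a\bar b}|^2.\tag{2.4}
\end{equation*}

\pf Since $T(e_i,\bar e_j)=0$, commuting a $(1,0)$-derivative with a $(0,1)$-derivative produces no torsion term. Since $\sum_a\Rb(e_a,\bar e_a)=0$, we have $\frac12\Delta=\sum_a\nb^2_{\bar e_a,e_a}$. Lemma 2.1(b) then gives
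$$\tfrac12(\Delta S)(v,\bar v,v,\bar v)=\sum_a(\nb^2_{\bar e_a,v}S)(e_a,\bar v,v,\bar v),\qquad\sum_a(\nb^2_{v,\bar e_a}S)(e_a,\bar v,v,\bar v)=0.$$
Subtracting proves (2.3). Because $J\cdot S=0$, we may replace $\Rb$ by $S$ in that formula. For $v=e_1$, its right side is then
$$\sum_{a,b}\big(S_{1\bar aa\bar b}S_{b\bar11\bar1}+S_{1\bar a1\bar b}S_{a\bar1b\bar1}-2S_{1\bar ab\bar1}S_{a\bar b1\bar1}\big),$$
which equals the right side of (2.4) by Lemma 2.1(a). \done

\section{The Homogeneous Examples}

\subsection{A Criterion for Homogeneity}

The following criterion is essentially that of Moroianu, Semmelmann and Weingart \cite{MSW}, and the argument goes back to Gray \cite{Gray77}. We give a proof in the form that we need.

\head{Proposition 3.1} Suppose that $K\geq\frac14$ on all totally real planes. Then the universal cover of $M$ is one of the homogeneous spaces $\Sph^6$, $\Sph^3\times\Sph^3$, $\CP^3$, $\mathbb{F}$.\medskip

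By (2.1), the hypothesis holds at every point where $S$ has non-negative sectional curvature.

\pf At a point $p$, diagonalize $\Rb$ as $\Rb(X,Y)=-\sum_\alpha\rho_\alpha\langle E_\alpha X,Y\rangle E_\alpha$, with $E_\alpha\in\mathfrak{su}(3)$ and $\rho_\alpha\in\mathbb{R}$. Then $\Rb(x,y,y,x)=\sum\rho_\alpha\langle E_\alpha x,y\rangle^2$, and the right side of (2.3) is $\sum\rho_\alpha(E_\alpha\cdot S)(E_\alpha v,\bar v,v,\bar v)$. Adding (2.3) to its conjugate gives
$$\Delta h=-\tfrac12\sum_\alpha\rho_\alpha\,E_\alpha\cdot E_\alpha\cdot h,$$
where $\Delta h$ denotes the quartic of $\Delta S$.

Let $G$ be the gradient of $h$ on the unit sphere $\Sph_p\subset T_pM$. Since $h$ is invariant under multiplication by unit complex numbers, $G(x)$ is orthogonal to both $x$ and $Jx$. Each $E_\alpha$ is a Killing field on $\Sph_p$, so integration by parts yields
$$\int_{\Sph_p}h\,\Delta h=\frac12\int_{\Sph_p}\Rb(x,G,G,x)=\frac12\int_{\Sph_p}\big(K(x,G)-\tfrac14\big)|G|^2\geq0.$$
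The $L^2(\Sph_p)$ inner product on quartics is $\nb$-parallel. Integrating over $M$ therefore gives $-\int_M|\nb h|^2\geq0$, so $\nb S=0$.

Thus $g$, $J$, $T$ and $\Rb$ are all $\nb$-parallel. By the Ambrose-Singer theorem \cite{AS}, the universal cover is a homogeneous nearly-K\"{a}hler manifold. By Butruille's classification \cite[Theorem 1]{Butruille}, it is one of the four spaces listed. \done

\subsection{Curvature of the Four Spaces}

\head{Proposition 3.2} In suitable unitary frames, the homogeneous examples have the following curvature.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$M$ & $S$ is the curvature tensor of & $h(v)$ & Range of $H$\\ \hline
$\Sph^6$ & Fubini-Study $\CP^3$ & $3|v|^4$ & $\{1\}$\\
$\Sph^3\times\Sph^3$ & the quadric $Q^3$ & $4|v|^4-2|v_3^2-2v_1v_2|^2$ & $[0,2]$\\
$\CP^3$ & $\CP^1\times\CP^2$ & $6|v_1|^4+4(|v_2|^2+|v_3|^2)^2$ & $[\frac25,4]$\\
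$\mathbb{F}$ & $\CP^1\times\CP^1\times\CP^1$ & $6(|v_1|^4+|v_2|^4+|v_3|^4)$ & $[0,4]$
\end{tabular}
\end{center}
The range of $K$ on the nearly-K\"{a}hler $\CP^3$ is $[\frac14,4]$.

\pf Each space is $3$-symmetric, and $\nb$ is its canonical homogeneous connection \cite[\S1]{Butruille}. So $S$ is parallel, and the image of $\Rb$ is the isotropy algebra. In the order of the table, this algebra has dimension $8,3,4,2$.

Since $S$ is parallel, $\Rb(X,Y)\cdot S=0$, and hence $S(X,Y)\cdot S=0$. By Cartan's theory, $S$ is the curvature tensor of a Hermitian symmetric threefold with Einstein constant $6$. There are four of these. They appear in the second column, with their holomorphic sectional curvatures in the third.

The operator $\Rb$ agrees with $S$ on $\mathfrak{su}(3)$ and annihilates $J$. Its image is therefore the trace-free part of the holonomy algebra of the threefold. For the four threefolds as listed, this has dimension $8,3,4,2$, which matches the first two columns.

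Now let $M=\CP^3$. Split orthonormal vectors as $x=x_1+x_2$ and $y=y_1+y_2$ along $\mathbb{C}\oplus\mathbb{C}^2$, and put $c_i=\langle Jx_i,y_i\rangle$ and $s=|x_2\wedge y_2|$. Then $|c_2|\leq s$ and $|c_1|+s\leq1$, and (2.1) reads
$$K(x,y)=\tfrac14+6c_1^2+s^2+3c_2^2-\tfrac94(c_1+c_2)^2.$$
Since $6c_1^2+4c_2^2\geq\frac{12}5(c_1+c_2)^2$, we have $K\geq\frac14$. Also,
$$K\leq\tfrac14+\tfrac{15}4c_1^2+\tfrac92|c_1|s+\tfrac74s^2\leq\tfrac14+\tfrac{15}4(|c_1|+s)^2\leq4.$$
The lower bound is attained when $x=x_1$ and $y=y_2$, and the upper bound when $x=x_1$ and $y=Jx$. \done

\section{Frame Adaptation and the Maximum Principle}

\subsection{Adapted Frames}

Define functions on $M$ by
$$\lambda=\max H+2,\qquad\sigma=6-\lambda=4-\max H,\qquad m=\min H,$$
where the extrema are taken in each tangent space. Let $\kappa$ be the pointwise minimum of $K$ over totally real planes. By (2.2), we have $\sigma\leq3$, with equality exactly where $h(v)=3|v|^4$.

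In a unitary frame, write $b_{ij}=S_{i\bar ij\bar j}$. These numbers are real and symmetric in $i,j$, and $\sum_jb_{ij}=6$.

\head{Definition} A unitary frame is \textit{adapted} if $h(e_1)=\lambda$, $S_{1\bar12\bar3}=0$, and $b_{12}\leq b_{13}$.\medskip

Every unit vector $e_1$ that maximizes $h$ extends to an adapted frame, by diagonalizing the Hermitian form $S(e_1,\bar e_1,w,\bar w)$ on $e_1^\perp$. In an adapted frame $b_{12}+b_{13}=\sigma$, so we may write
$$b_{12}=\frac\sigma2-\varepsilon,\qquad b_{13}=\frac\sigma2+\varepsilon,\qquad\varepsilon\geq0.$$
Since $e_1$ is a critical point of $h$ on the unit sphere, $S_{1\bar11\bar2}=S_{1\bar11\bar3}=0$. Therefore, for $\alpha\in\mathbb{C}$ and $w=w_2e_2+w_3e_3$,
\begin{equation*}
h(\alpha e_1+w)=\lambda|\alpha|^4+4|\alpha|^2\big(b_{12}|w_2|^2+b_{13}|w_3|^2\big)+2\,\mathrm{Re}\big(\alpha^2A(w)\big)+4\,\mathrm{Re}\big(\alpha C(w)\big)+h(w),\tag{4.1}
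\end{equation*}
where $A(w)=S(e_1,\bar w,e_1,\bar w)$ and $C(w)=S(e_1,\bar w,w,\bar w)$. We put $|A|^2=\sum_{a,b\geq2}|S_{1\bar a1\bar b}|^2$.

\head{Lemma 4.1} In an adapted frame, $\frac12(\Delta S)_{1\bar11\bar1}$ equals
\begin{equation*}
D:=|A|^2+2\sigma(3-\sigma)-4\varepsilon^2.\tag{4.2}
\end{equation*}

\pf The right side of (2.4) is $6\lambda+(\lambda^2+|A|^2)-2(\lambda^2+b_{12}^2+b_{13}^2)$. This equals $\lambda\sigma+|A|^2-\sigma^2-4\varepsilon^2$, and $\lambda=6-\sigma$. \done

\subsection{Four Bounds on $\varepsilon$}

\head{Lemma 4.2} In every adapted frame:

(a) $\varepsilon\leq3-\sigma$.

(b) $\varepsilon\leq1-m$. If equality holds, then $h(e_2)=\lambda$.

(c) $\varepsilon\leq\sigma+2-5m$.

(d) $\varepsilon\leq\frac12(\sigma+1)-2\kappa$.

\pf For $r_1,r_2,r_3\geq0$ with sum $1$, let $F(r)$ be the mean of $h$ over the torus $\{|v_i|^2=r_i\}$. Then $m+2\leq F\leq\lambda$, and
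\begin{align*}
F(r)&=\sum_ib_{ii}r_i^2+4\sum_{i<j}b_{ij}r_ir_j\\
&=6\sum_ir_i^2+\sum_{i<j}b_{ij}\big(4r_ir_j-r_i^2-r_j^2\big).
\end{align*}

(a) The function $s\mapsto F(1-s,0,s)$ on $[0,1]$ has a maximum at $s=0$. Its derivative there is $4b_{13}-2\lambda$. So $b_{13}\leq\frac\lambda2=3-\frac\sigma2$, which is the claim.

(b) We have
$$m+2\leq F(\tfrac12,\tfrac12,0)=\tfrac14(\lambda+b_{22})+b_{12}\leq\tfrac\lambda2+b_{12}=3-\varepsilon.$$
Equality throughout requires $b_{22}=\lambda$.

(c) We use two tori on which the quartic of the nearly-K\"{a}hler $\CP^3$ attains its minimum:
\begin{align*}
F(\tfrac25,\tfrac35,0)&=\tfrac1{25}\,(78+11b_{12}-4b_{13}-9b_{23}),\\
F(\tfrac25,\tfrac3{10},\tfrac3{10})&=\tfrac1{100}\,(204+23b_{12}+23b_{13}+18b_{23}).
\end{align*}
Adding twice the second equation to the first eliminates $b_{23}$, and gives
$$3(m+2)\leq\tfrac{36}5+\tfrac3{10}(3b_{12}+b_{13})=\tfrac{36}5+\tfrac35(\sigma-\varepsilon).$$
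This rearranges to (c).

(d) Let $x,y$ be the real unit vectors corresponding to $e_1,e_2$. The K\"{a}hler symmetries of $S$ and (2.1) give
$$b_{12}=S(x,y,y,x)+S(x,Jy,Jy,x)=K(x,y)+K(x,Jy)-\tfrac12\geq2\kappa-\tfrac12.$$
Since $\varepsilon=\frac\sigma2-b_{12}$, the claim follows. \done

\rmk Equality holds in (a) and (b) on $\Sph^3\times\Sph^3$, and in (c) and (d) on $\CP^3$. $\Box$\medskip

Substituting (a) and (b) into (4.2), we obtain two estimates that will be used repeatedly:
\begin{align*}
D&\geq6(\sigma-2)(3-\sigma)&&\text{always},\tag{4.3}\\
D&\geq2(\sigma-1)(2-\sigma)&&\text{if }m\geq0.\tag{4.4}
\end{align*}
The inequality (4.4) is strict if $m>0$.

\subsection{The Maximum Principle}

\head{Proposition 4.3} Suppose that $D\geq0$ in every adapted frame at every point. Then $\sigma$ is constant, and $D=0$ in every adapted frame.

\pf Fix an adapted frame at $p$. Extend $e_1$ to a local unit field $z$ by $\nb$-parallel transport along the geodesics through $p$, and set $u=h(z)$. Then $u$ is smooth, $u\leq\lambda$, and $u(p)=\lambda(p)$. These curves are also $\nb$-geodesics, so Lemma 4.1 gives
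\begin{equation*}
\Delta u(p)=(\Delta S)_{1\bar11\bar1}=2D\geq0.\tag{4.5}
\end{equation*}
Thus the continuous function $\lambda$ is subharmonic in the barrier sense. By Calabi's maximum principle \cite{Calabi}, such a function is constant if it attains a maximum. Since $M$ is compact, $\lambda$ is constant. Each function $u$ then has a local maximum at its base point, so (4.5) forces $D=0$. \done

\section{Pinched Curvature}

\subsection{The Sign of $D$}

\head{Lemma 5.1} Suppose that, at a point $p$, either $\min K\geq\frac1{16}\max K$ or $\min H\geq\frac1{10}\max H$. Then $m>0$ and $0\leq\sigma\leq3$ at $p$. Moreover, in every adapted frame at $p$:

(a) $D\geq0$, and $D>0$ if $0<\sigma<3$.

(b) If $\sigma=0$, then $\varepsilon=0$.

\pf Since $\max K\geq\max H=4-\sigma\geq1$, either hypothesis gives $m>0$. Hence (4.4) gives $D>0$ for $1\leq\sigma\leq2$. By (4.3), $D>0$ for $2<\sigma<3$, and $D\geq0$ for $\sigma=3$. It remains to treat $\sigma<1$.

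Suppose that $\min K\geq\frac1{16}\max K$. Then $\kappa\geq\frac1{16}(4-\sigma)$, so Lemma 4.2(d) gives
$$0\leq\varepsilon\leq\tfrac58\sigma.$$
Thus $\sigma\geq0$, part (b) holds, and $D\geq\sigma(6-\frac{57}{16}\sigma)$. The last expression is positive for $0<\sigma\leq1$.

Suppose instead that $\min H\geq\frac1{10}\max H$. Then $m\geq\frac1{10}(4-\sigma)$, so Lemma 4.2(c) and (b) give
$$0\leq\varepsilon\leq\tfrac32\sigma,\qquad\varepsilon\leq\tfrac35+\tfrac1{10}\sigma.$$
Again $\sigma\geq0$ and part (b) holds. The first bound gives $D\geq\sigma(6-11\sigma)$, which is positive for $0<\sigma\leq\frac12$. For $\frac12\leq\sigma\leq1$, the second bound gives $\varepsilon\leq\frac7{10}$, and so $D\geq\frac52-\frac{49}{25}>0$. \done

\subsection{Classification in Dimension Six}

\head{Theorem 5.2} If $M$ is pointwise $\frac1{16}$-pinched or pointwise holomorphically $\frac1{10}$-pinched, then $M$ is the round $\Sph^6$ or the homogeneous $\CP^3$.

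\pf By Lemma 5.1 and Proposition 4.3, $D$ vanishes identically, and $\sigma\equiv3$ or $\sigma\equiv0$. We show in each case that $K\geq\frac14$ on totally real planes.

If $\sigma\equiv3$, then $h(v)=3|v|^4$. So $S$ has positive sectional curvature, and (2.1) applies.

If $\sigma\equiv0$ and $M$ is pointwise $\frac1{16}$-pinched, then $\max K\geq\max H=4$ at every point. Hence $K\geq\frac14$.

Finally, suppose that $\sigma\equiv0$ and that $M$ is pointwise holomorphically $\frac1{10}$-pinched. Then $h\geq\frac{12}5$ on unit vectors. In an adapted frame, Lemma 5.1(b) gives $b_{12}=b_{13}=0$, and then $D=0$ gives $A=0$. Let $w\perp e_1$ be a unit vector. Apply (4.1) to $\sqrt{2/5}\,e^{i\theta}e_1+\sqrt{3/5}\,w$ and minimize over $\theta$, to get
$$\tfrac{12}5\leq\tfrac{24}{25}+\tfrac9{25}h(w)-4\big(\tfrac25\big)^{1/2}\big(\tfrac35\big)^{3/2}|C(w)|.$$
So $h(w)\geq4$, with equality only if $C(w)=0$. But by (2.2), the mean of $h$ over the unit sphere of $e_1^\perp$ is
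$$\tfrac13(b_{22}+2b_{23}+b_{33})=\tfrac13(12-\sigma)=4.$$
Therefore $h(w)=4$ and $C(w)=0$ for every such $w$. By (4.1), $S$ is the curvature tensor of $\CP^1\times\CP^2$. This has non-negative sectional curvature, so (2.1) applies again.

Proposition 3.1 now shows that the universal cover of $M$ is homogeneous. Since $m>0$, Proposition 3.2 rules out $\Sph^3\times\Sph^3$ and $\mathbb{F}$. In the two remaining cases $K>0$, so $M$ is simply-connected by Synge's theorem. \done

\head{Corollary 5.3} If $H\geq\frac25$, then $M$ is $\Sph^6$ or $\CP^3$. In particular, if $H>\frac25$, then $M$ is $\Sph^6$.

\pf Since $\varepsilon\geq0$, Lemma 4.2(c) gives $\sigma\geq5m-2\geq0$. Thus $\frac25\leq H\leq4$, and Theorem 5.2 applies. On $\CP^3$, the value $\frac25$ is attained. \done

\rmk Pinching does not imply the hypothesis of Proposition 3.1 algebraically. For example, the quartic
$$h(v)=3|v|^4-\tfrac45\big(|v_1|^4+|v_2|^4-4|v_1v_2|^2\big)$$
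defines a tensor as in Lemma 2.1(a), for which (2.1) gives $\frac15\leq K\leq\frac75$. This tensor is $\frac17$-pinched. Yet if $x_1,x_2$ correspond to $e_1,e_2$, then $K=\frac15$ on the totally real plane spanned by $x_1+x_2$ and $Jx_1-Jx_2$. $\Box$

\subsection{Arbitrary Dimension}

We use three results from the literature.

\begin{itemize}
\item (Nagy \cite[Theorem 1.1 and Proposition 2.1]{Nagy}.) A complete simply-connected nearly-K\"{a}hler manifold is a Riemannian product. Each factor is K\"{a}hler, strict of dimension six, strict and homogeneous, or the nearly-K\"{a}hler twistor space of a positive quaternion-K\"{a}hler manifold.
\item (Berger \cite{Berger66}.) A compact quaternion-K\"{a}hler manifold of dimension at least $8$ with positive sectional curvature is a quaternionic projective space.
\item (Gonz\'{a}lez-D\'{a}vila and Mart\'{i}n Cabrera \cite{GM}.) A compact homogeneous nearly-K\"{a}hler manifold with positive sectional curvature is, up to scale, isometric to a Fubini-Study $\CP^n$, the round $\Sph^6$, or a standard $\CP^{2k-1}$.
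\end{itemize}

\head{Theorem 5.4} Let $M$ be a compact nearly-K\"{a}hler manifold with constant scalar curvature and positive, pointwise $\frac1{16}$-pinched sectional curvature. Up to scale, $M$ is isometric to a Fubini-Study $\CP^n$, the round $\Sph^6$, or a standard $\CP^{2k-1}$ with $k\geq2$. The last case does not occur if the pinching inequality is strict at some point.

\pf By Synge's theorem, $M$ is simply-connected. Since $K>0$, Nagy's decomposition has only one factor. If it is K\"{a}hler, we apply Gray's theorem from \S1. If it is strict of dimension six, we apply Theorem 5.2. If it is homogeneous, we apply \cite{GM}.

Otherwise, $M$ is a twistor space over a base of dimension at least $8$. The twistor fibration is a Riemannian submersion, so the base has positive sectional curvature by O'Neill's formula. By Berger's theorem, the base is a quaternionic projective space. Hence $M$ is homogeneous, and \cite{GM} applies again.

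For the last assertion, consider the isometry $\mathrm{diag}(1,1,-1,\dots,-1)\in\mathrm{Sp}(k)$ of the standard $\CP^{2k-1}$. One component of its fixed set is a totally geodesic standard $\CP^3$. By Proposition 3.2 and homogeneity, $\min K\leq\frac1{16}\max K$ at every point of $\CP^{2k-1}$. \done

\section{Non-Negative Curvature}

We return to dimension six. Under the hypotheses of Theorem 1.3, the quantity $D$ can also vanish when $\sigma$ is $\frac13$, $1$ or $2$. The next two lemmas treat these values.

\subsection{The Equality Cases}

\head{Lemma 6.1} Suppose that $\sigma$ is constant, and that every adapted frame has $D=0$, $A=0$ and $2b_{13}<\lambda$. Then $\sigma=0$.

\pf Regard $h(v)/|v|^4$ as a function on $\mathbb{P}(T^{1,0}_pM)$. By (4.1), its value at $[e_1+w]$ is
$$\lambda-2(\lambda-2b_{12})|w_2|^2-2(\lambda-2b_{13})|w_3|^2+O(|w|^3).$$
So every maximum is non-degenerate, and there are finitely many in each fiber.

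By the implicit function theorem, the maxima over a given point extend to finitely many smooth fields of critical lines. By compactness of the fibers, every maximum over a nearby point lies on one of these fields. The sets on which the individual fields are maximizing are closed and cover a neighborhood, so one of them has interior. Thus there is a smooth field $\ell$ of maximizing lines on a non-empty open set $U$.

Fix $p\in U$, choose an adapted frame with $e_1\in\ell_p$, and let $z$ and $u$ be as in the proof of Proposition 4.3. Let $d$ be the Fubini-Study distance from $[z]$ to $\ell$ in each fiber. Non-degeneracy gives a constant $c>0$ such that
$$u+c\,d^2\leq\lambda$$
near $p$, with equality at $p$. Since $\Delta u(p)=2D=0$, we get $\Delta(d^2)(p)\leq0$. On the other hand, $d(p)=0$ and $\nb z=0$ at $p$, so $\Delta(d^2)(p)=2|\nb\ell|^2(p)$.

Hence $\ell$ is parallel on $U$, and so it is preserved by $\Rb$. For $a=2,3$, this gives $b_{1a}=S_{a\bar11\bar a}=\langle\Rb(e_a,\bar e_1)e_1,\bar e_a\rangle=0$. Therefore $\sigma=0$. \done

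\head{Lemma 6.2} Suppose that $\sigma=2$ and $m\geq0$ at $p$, and that $D=0$ in every adapted frame at $p$. Then $S$ has non-negative sectional curvature at $p$.

\pf On unit vectors, $2\leq h\leq4$. In any adapted frame, $\varepsilon\leq1$ by Lemma 4.2(b), while $0=D=|A|^2+4-4\varepsilon^2$. So $A=0$ and $\varepsilon=1$, which means that $b_{12}=0$ and $b_{13}=2$. Equality holds in Lemma 4.2(b), so $b_{22}=4$. The trace conditions then give $b_{23}=b_{33}=2$.

Thus $e_1$ and $e_2$ maximize $h$, and $e_3$ minimizes it. All three are critical points, so $S_{i\bar ii\bar j}=0$ for $i\neq j$. By Lemma 2.1(a), it follows that $S_{i\bar jk\bar k}=0$ for distinct $i,j,k$.

Next, $A$ vanishes at both maximizers $e_1$ and $e_2$. This gives $S_{i\bar ji\bar j}=0$ for all $i\neq j$, as well as $S_{1\bar21\bar3}=S_{2\bar12\bar3}=0$. Up to symmetries and conjugation, the only component not yet determined is $c=S_{3\bar13\bar2}$. Therefore
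$$h(v)=4|v|^4-2|v_3|^4-8|v_1v_2|^2+4\,\mathrm{Re}\big(c\,v_3^2\bar v_1\bar v_2\big).$$
Testing the inequality $h(v)\leq4|v|^4$ on vectors with $|v_3|^2=2|v_1v_2|\neq0$ shows that $|c|\leq2$.

When $|c|=2$, we have $h(v)=4|v|^4-2|v_3^2-\bar c\,v_1v_2|^2$. This is the quartic of the quadric $Q^3$, which has non-negative sectional curvature. Since $S$ depends affinely on $c$, it is in general a convex combination of two such tensors. \done

\subsection{Classification}

\head{Theorem 6.3} Suppose that either $0\leq H\leq3$, or $K\geq0$ and $H\leq\frac{11}3$. Then the universal cover of $M$ is the round $\Sph^6$ or the homogeneous $\Sph^3\times\Sph^3$.

\pf In both cases $m\geq0$. By (4.3) and (4.4), we have $D\geq0$ when $1\leq\sigma\leq3$, and $D>0$ in this range unless $\sigma\in\{1,2,3\}$. The first hypothesis gives $\sigma\geq1$. The second gives $\sigma\geq\frac13$ and $\kappa\geq0$, and then Lemma 4.2(d) yields
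$$D\geq|A|^2+2\sigma(3-\sigma)-(\sigma+1)^2=|A|^2+(3\sigma-1)(1-\sigma).$$
So $D\geq0$ everywhere. By Proposition 4.3, $D$ vanishes identically and $\sigma$ is one of the constants $\frac13,1,2,3$. The value $\frac13$ can arise only under the second hypothesis.

If $\sigma=\frac13$, then $\varepsilon\leq\frac23$, so $D=0$ forces $A=0$ and $\varepsilon=\frac23$. Hence $2b_{13}=\frac53<\frac{17}3=\lambda$. If $\sigma=1$, then $\varepsilon\leq1$, so $D=0$ forces $A=0$ and $\varepsilon=1$. Hence $2b_{13}=3<5=\lambda$. Both cases contradict Lemma 6.1.

If $\sigma=2$, then $S$ has non-negative sectional curvature by Lemma 6.2. The same holds if $\sigma=3$, since then $h(v)=3|v|^4$. By Proposition 3.1, the universal cover of $M$ is homogeneous. By Proposition 3.2, it is neither $\CP^3$ nor $\mathbb{F}$, because $H$ attains the value $4$ on those spaces. \done

\end{document}
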